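\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.35in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\NRL}{\mathrm{NRL}}
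\newcommand{\HL}{\mathrm{HL}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[On the generic rigidity of moduli spaces]{On the generic rigidity of moduli spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM$ be a moduli space whose period map is generically finite and whose derived Mumford--Tate group is $\Q$-simple. Chen, Hu, Sun and Zuo proved that non-rigid families are not Zariski dense in $\cM$, unless the Mumford--Tate domain is Hermitian of rank at least $2$. This paper proves their theorem by one dimension count on a fibre power of a frame bundle. The proof uses neither the geometric Zilber--Pink theorem nor a case analysis by Hodge level, and it quotes only classical Hodge theory. The same count shows more: if non-rigid families are Zariski dense, then the period map is dominant.
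\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec-1}

By the theorem of Parshin and Arakelov \cite{Par,Ara}, a non-isotrivial family of smooth curves of genus $g\geq2$ cannot be deformed over its base. Families of higher-dimensional varieties sometimes can. The images of the classifying maps of such families make up the \emph{non-rigid locus} $\NRL(\cM)$ of the moduli space $\cM$ (Definition~\ref{def-nrl}). Following Chen, Hu, Sun and Zuo \cite{CHSZ}, we consider two questions.

\begin{description}
\item[Question (A)] \emph{Does a general point of $\cM$ lie outside $\NRL(\cM)$?}
\item[Question (B)] \emph{What can be said about $\cM$ when $\NRL(\cM)$ is Zariski dense?}
\end{description}

Throughout, $\cM$ is a reduced and irreducible Deligne--Mumford stack of finite type over $\C$. This includes every irreducible component of a moduli stack of polarized manifolds with semi-ample canonical bundle \cite{Vieh}, which is the setting of \cite{CHSZ}. We assume that $\cM$ carries a polarized $\Z$-variation of Hodge structure $\V$, with generic Mumford--Tate group $\bG$ and Mumford--Tate domain $\cD$, and that
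\begin{itemize}
\item[(i)] $\fg:=\Lie\bG^{\der}$ is a simple Lie algebra over $\Q$;
\item[(ii)] the period map $\Phi:\cM\to\Gamma\backslash\cD$ is generically finite onto its image.
\end{itemize}

\subsection{Previous and motivating results}
Hodge-theoretic criteria for rigidity go back to Faltings \cite{Fal} and Peters \cite{Pet}. The rigidity of families through a very general point is \cite[Theorem~1.1]{CHSZ}. Engel, Lin and Tayou \cite{ELT} independently obtained rigidity and finiteness for families with full monodromy.

The harder step is to replace ``very general'' by ``general''. This is the generic rigidity theorem \cite[Theorem~1.2]{CHSZ}, whose proof has three cases according to the level of the Hodge structure on $\fg$. Level one is treated by a curvature estimate on a toroidal compactification. Level two and the higher levels are treated by two different Lie-theoretic results of Baldi, Klingler and Ullmo \cite[\S7]{BKU}, which place non-rigid families inside atypical subvarieties. One then applies the geometric Zilber--Pink theorem of \cite{BKU}, which rests on o-minimality and on the Ax--Schanuel theorem of Bakker and Tsimerman \cite{BT}. Baldi and Urbanik \cite{BU} have given a proof of geometric Zilber--Pink without o-minimality, through a version in families of the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}.

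\subsection{Main results}
We reprove both answers of \cite{CHSZ} to \textbf{Question (A)}. Write $\HL(\V)$ for the Hodge locus of $\V$.

\begin{theorem}[Very general rigidity; {\cite[Theorem~1.1 and \S3.3]{CHSZ}}]\label{thm-very}
Every point of $\NRL(\cM)$ at which $\Phi$ is quasi-finite lies in $\HL(\V)$.
\end{theorem}

Under the infinitesimal Torelli hypothesis of \cite{CHSZ}, this says that $\NRL(\cM)\subset\HL(\V)$. Under (ii) alone, it shows together with \cite{CDK} that $\NRL(\cM)$ lies in a countable union of proper closed substacks.

\begin{theorem}[Generic rigidity; {\cite[Theorem~1.2]{CHSZ}}]\label{thm-generic}
If $\cD$ is not a bounded symmetric domain of rank $\geq2$, then $\NRL(\cM)$ is not Zariski dense in $\cM$.
\end{theorem}

Theorem~\ref{thm-generic} is contained in the following answer to \textbf{Question (B)}, which is the statement we prove.

\begin{theorem}[Dominance]\label{thm-dom}
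If $\NRL(\cM)$ is Zariski dense in $\cM$, then $\dim\cM=\dim\cD$, and $\cD$ is a bounded symmetric domain of rank $\geq2$.
\end{theorem}

In \cite{CHSZ}, dominance is proved for Calabi--Yau moduli spaces (\S5.3 there), and under the hypothesis that the maximal non-rigid families are weakly special (\S4.7 there). In the generality above it appears to be new.

\subsection{The idea of the proof}
Put $n=\dim\cM$, $d=\dim\cD$ and $r=\dim\fg$. When a family is deformed over its base, its period map only moves by translations in $\bG(\C)$. After a change of flat frames, any $N$ nearby members of the deformation therefore have the \emph{same} period map. Together they give a flat curve in the variety of $N$-tuples of frames in which the Hodge filtrations agree. That variety has dimension $Nr+d-N(d-n)$. On the other hand, a flat curve whose Zariski closure has full monodromy needs at least $Nr$ dimensions. If non-rigid families are dense, such a curve exists, and $N=d+1$ gives $n=d$.

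Several ingredients are borrowed. The lower bound (Lemma~\ref{lem-flat}) is a special case of \cite[Theorem~A]{BCFN}. We prove it in full, by the method of that paper. The splitting of a period map on a product (Proposition~\ref{prop-split}) is a form of Deligne's tensor decomposition \cite{Del87}; compare \cite[Proposition~3.3]{VZ} and \cite[\S3.3]{CHSZ}. Frame bundles are used for questions of this kind in \cite{BT2,BU}, and the passage from a dense collection of subvarieties to a Hodge generic one is modelled on \cite{BKU,BU}. High fibre powers are combined with Ax--Schanuel in Gao's work on the Betti map \cite{Gao}. Our contribution is to form the fibre power over the flag variety and to map $N$ members of one deformation into it. This is what replaces the theory of atypical intersections and levels.

\subsection{Organization of the paper}
\begin{itemize}
\item \textbf{Section~\ref{sec-2} (Preliminaries)} states the classical facts that we use and proves the lemma on flat curves.
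\item \textbf{Section~\ref{sec-3} (Rigidity and dominance)} proves Theorems~\ref{thm-very}--\ref{thm-dom} and gives two applications.
\end{itemize}

\section{Preliminaries}\label{sec-2}

We abbreviate ``polarized $\Z$-variation of Hodge structure'' to $\Z$-PVHS, and $\Delta$ denotes a disc in $\C$. By the identity theorem, a holomorphic map from a connected manifold to an algebraic variety has an image with irreducible Zariski closure, and this closure does not change when the source is shrunk to a non-empty open subset.

\subsection{Period maps and Mumford--Tate groups}\label{sec-facts}
Let $\W$ be a $\Z$-PVHS on a smooth connected quasi-projective variety $X$. We trivialize the local system on the universal cover $\widetilde X$. The following facts are standard.

\begin{itemize}
\item[(H1)] The flat bundle of $\W$ has a functorial algebraic structure, for which the connection and the Hodge filtration are algebraic \cite{Del70}, \cite[\S4]{Sch}.

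\item[(H2)] There is a connected reductive $\Q$-group $\bM$, the \emph{generic Mumford--Tate group}, which contains the Mumford--Tate group of every fibre and equals it outside a countable union of proper closed analytic subsets. Points where equality holds are \emph{Hodge generic}. The period map sends $\widetilde X$ into one $\bM(\R)^+$-orbit $\cD_{\bM}$ of filtrations, which is open in the $\bM(\C)$-orbit $\check\cD_{\bM}$. The map $F\mapsto F^0\Lie\bM^{\der}_\C$ identifies $\check\cD_{\bM}$ with a conjugacy class of parabolic subalgebras \cite[Lemma~4]{And}, \cite[Chapters II, III]{GGK}.

\item[(H3)] The \emph{algebraic monodromy group}, that is, the identity component of the Zariski closure of the monodromy, is a normal $\Q$-subgroup of $\bM^{\der}$ \cite[Theorem~1]{And}.

\item[(H4)] If the monodromy is finite, then the period map is constant. This follows from the theorem of the fixed part \cite[Theorem~7.22]{Sch}.
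\end{itemize}

By (H2), applied to resolutions of \'etale charts of $\cM$, the Mumford--Tate group of each fibre of $\V$ embeds in $\bG$. The \emph{Hodge locus} $\HL(\V)$ is the set of points where it has smaller dimension than $\bG$.

\subsection{Flat curves}

\begin{lemma}[cf.\ \cite{BCFN}]\label{lem-flat}
Let $Y$ be a smooth connected variety, $\fs$ a semisimple complex Lie algebra, and $\Omega$ an algebraic $\fs$-valued $1$-form on $Y$. Suppose that the connection $\nabla=\mathrm d+\ad\Omega$ on $\fs\otimes\mathcal O_Y$ is flat, and that the Zariski closure of its monodromy contains $\Aut(\fs)^\circ$. If a vector field $\xi$ on $Y$ with $\Omega(\xi)=0$ has an integral curve $\gamma:\Delta\to Y$ with Zariski dense image, then $\dim Y\geq\dim\fs$.
\end{lemma}

\begin{proof}
Flatness means that
\begin{equation}\label{eq-MC}
\mathrm d\Omega(v,w)=-[\Omega(v),\Omega(w)].
\end{equation}
By Cartan's formula, the Lie derivative $L_\xi\Omega=\mathrm d(\Omega(\xi))+\mathrm d\Omega(\xi,\cdot)$ vanishes. So the local flow of $\xi$ preserves $\Omega$, and the subspace $\fa:=\Omega(T_{\gamma(t)}Y)\subset\fs$ does not depend on $t$. The algebraic form $\Omega\bmod\fa$ vanishes at every point of the dense set $\gamma(\Delta)$. Hence $\Omega$ takes values in $\fa$ on all of $Y$. So does $\mathrm d\Omega$, and \eqref{eq-MC} at $\gamma(0)$ gives $[\fa,\fa]\subset\fa$.

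It follows that $\nabla$ preserves $\fa\otimes\mathcal O_Y$. Thus $\fa$ is stable under the monodromy, hence under $\Aut(\fs)^\circ$, so it is an ideal. Then $\nabla$ induces the trivial connection $\mathrm d$ on $(\fs/\fa)\otimes\mathcal O_Y$, and $\Aut(\fs)^\circ$ acts trivially on $\fs/\fa$. Therefore $\fs=[\fs,\fs]\subset\fa$, and $\Omega$ maps $T_{\gamma(0)}Y$ onto $\fs$.
\end{proof}

\section{Rigidity and dominance}\label{sec-3}

\subsection{Non-rigid locus}

\begin{definition}[{\cite[\S\S3.1--3.2]{CHSZ}}]\label{def-nrl}
Let $U$ be a normal variety of positive dimension, and let $\varphi:U\to\cM$ be generically finite onto its image. We call $\varphi$ \emph{non-rigid} if $\varphi=\Psi|_{U\times\{o\}}$, where $(T,o)$ is a pointed variety of positive dimension and $\Psi:U\times T\to\cM$ is generically finite onto its image. The union of the images of all non-rigid morphisms is denoted by $\NRL(\cM)$.
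\end{definition}

A parameter scheme $T$ reduces to this case on passing to a reduced irreducible component through $o$. We call such a $\Psi$ a \emph{product family} if $U$ and $T$ are smooth, connected and quasi-projective. By taking affine covers and resolving singularities, we see that every point of $\NRL(\cM)$ lies in the image of a product family.

\subsection{Very general rigidity}

\begin{proposition}[Splitting]\label{prop-split}
Let $U$ and $T$ be smooth connected quasi-projective varieties of positive dimension. Let $\W$ be a $\Z$-PVHS on $U\times T$, with generic Mumford--Tate group $\bM$, whose period map is an immersion at $(u_0,t_0)$. Write $F(u,t)$ for the Hodge filtration in a flat trivialization near that point.
\begin{itemize}
\item[(1)] There is a decomposition $\Lie\bM^{\der}=\fm_1\oplus\fm_2$ into $\Q$-ideals such that $\fm_1^{-1,1}\neq0$ and $\fm_2^{-1,1}\neq0$ at $(u_0,t_0)$.
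\item[(2)] Near $(u_0,t_0)$ we have $F(u,t)=g(t)F(u,t_0)$, where $g$ is a holomorphic map to $\bM(\C)$.
\end{itemize}
\end{proposition}

\begin{proof}
After finite \'etale covers of $U$ and $T$, the Zariski closures $\bH_1$ and $\bH_2$ of the images of $\pi_1(U)$ and $\pi_1(T)$ are connected. They commute, and $\bH_1\bH_2$ is the algebraic monodromy group. By (H3), $\fm_1:=\Lie\bH_1$ is an ideal of an ideal of the semisimple algebra $\Lie\bM^{\der}$, so it is itself an ideal. Let $\fm_2$ be the complementary ideal.

Each $\fm_i$ is $\bM$-stable and so defines a subvariation of $\End(\W)$. The group $\bH_2$ acts trivially on $\fm_1$, and $\bH_1$ acts trivially on $\fm_2$. By (H4), the Hodge filtration of $\fm_1$ depends only on $u$, and that of $\fm_2$ only on $t$. Let $\check\cD_i$ be the conjugacy class of the parabolic subalgebra $F^0\fm_{i,\C}$. Then $\check\cD_{\bM}=\check\cD_1\times\check\cD_2$, and we have shown that
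\[
F(u,t)=(a(u),b(t)).
\]
Both $a$ and $b$ have non-zero derivative at the base point, so (1) follows from Griffiths transversality. The connected subgroup of $\bM(\C)$ with Lie algebra $\fm_{2,\C}$ acts trivially on $\check\cD_1$ and transitively on $\check\cD_2$. We can therefore write $b(t)=g(t)b(t_0)$ locally, with $g$ a holomorphic map to this subgroup. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-very}]
Let $m$ be a point in the image of a product family $\Psi$, and suppose that $\Phi$ is quasi-finite at $m$. Quasi-finiteness is an open condition and $\Psi$ is generically finite. So $\Phi\circ\Psi$ has discrete fibres on some non-empty open set, and the period map of $\Psi^*\V$ is an immersion at some point. By Proposition~\ref{prop-split}(1), the generic Mumford--Tate group $\bM$ of $\Psi^*\V$ has a derived group which is not $\Q$-simple. Being the Mumford--Tate group of a fibre of $\V$, it embeds in $\bG$, and (i) gives $\dim\bM<\dim\bG$. The Mumford--Tate group at $m$ is contained in $\bM$, so $m\in\HL(\V)$.
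\end{proof}

\subsection{Generic rigidity}
By (ii) and (H1), we can choose an \'etale morphism $S\to\cM$ from a smooth connected affine variety on which the period map is an immersion. As before, put
\[
n=\dim S,\qquad d=\dim\cD,\qquad r=\dim\fg,
\]
so that $n\leq d$. Let $\E\subset\End(\V|_S)$ be the subvariation with fibre $\fg$. Its generic Mumford--Tate group is the $\Q$-simple group $\bG^{\ad}$, and it has the same period map as $\V|_S$. By (H1), its flat bundle $E$ is an algebraic bundle of filtered Lie algebras.

Let $P\to S$ be the \emph{frame bundle}, whose points over $s$ are the Lie algebra isomorphisms $p:\fg_\C\to E_s$. It is a principal bundle under $\Aut(\fg_\C)$, so it is smooth of dimension $n+r$. We use two algebraic structures on it.

\begin{itemize}
\item The pull-back of $E$ to $P$ is tautologically trivial. Since the bracket is flat and all derivations of $\fg_\C$ are inner, the connection takes the form $\mathrm d+\ad\omega$ for a $\fg_\C$-valued $1$-form $\omega$ on $P$.
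\item Sending $p$ to the filtration $p^{-1}(F^\bullet E_s)$ defines an equivariant morphism $\rho:P\to B$. Here $B$ is a single $\Aut(\fg_\C)$-orbit of filtrations of $\fg_\C$. It is a finite disjoint union of copies of $\check\cD_{\bG}$, so it has dimension $d$.
\end{itemize}

By equivariance, all fibres of $\rho$ have dimension $n+r-d$. The $N$-fold fibre product $P_N:=P\times_B\dots\times_BP$ therefore satisfies
\begin{equation}\label{eq-dim}
\dim P_N=Nr+d-N(d-n).
\end{equation}

\begin{definition}\label{def-bidisc}
A \emph{framed bidisc} is a holomorphic map $p:\Delta^2\to P$, $(x,y)\mapsto p(x,y)$, such that
\begin{itemize}
\item[(a)] the induced map $\Delta^2\to S$ is an immersion;
\item[(b)] $\omega(\partial_xp)=0$;
\item[(c)] $\rho(p(x,y))$ does not depend on $y$.
\end{itemize}
Its \emph{support} is the image of $\Delta^2$ in $S$.
\end{definition}

\begin{proposition}[Dimension count]\label{prop-count}
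If the union of the supports of all framed bidiscs is Zariski dense in $S$, then $n=d$.
\end{proposition}

\begin{proof}
Take $N=d+1$. Let $q_1,\dots,q_N:P_N\to S$ be the projections. Let $\Omega$ be the $\fg_\C^N$-valued form whose components are the pull-backs of $\omega$ from the $N$ factors. Then $\mathrm d+\ad\Omega$ is the connection of $\E_N:=\bigoplus_iq_i^*\E$. We shall find a subvariety of $P_N$ to which Lemma~\ref{lem-flat} applies.

\medskip
\noindent\textbf{Step 1: a variety with a flat vector field.}
By (c), each framed bidisc $p$ defines a map
\[
\Lambda_p:\Delta^{1+N}\to P_N,\qquad (x,y_1,\dots,y_N)\mapsto\big(p(x,y_1),\dots,p(x,y_N)\big).
\]
Consider the Zariski closure of the union of the images of all $\Lambda_p$. Each image lies in an irreducible component, so each component is the closure of the union of the images that it contains. By hypothesis, some component $\overline X$ dominates $S$ under $q_1$. Every $q_i$ maps the image of $\Lambda_p$ onto the support of $p$. Hence $\overline X$ dominates $S$ under every $q_i$.

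Let $X\subset\overline X$ be a smooth affine dense open subset on which $\Omega|_X$ has constant rank. Some $\Lambda_p$ with image in $\overline X$ passes through a point $z\in X$. Its partial derivatives $v=\partial_x\Lambda_p$ and $w_i=\partial_{y_i}\Lambda_p$ there belong to $T_zX$. By (a) and (b), for all $i$ and $j$,
\[
\Omega(v)=0,\qquad \mathrm dq_i(v)\neq0,\qquad \mathrm dq_j(w_i)\neq0\iff j=i.
\]
Since $X$ is affine, $v$ extends to an algebraic section $\xi$ of the vector bundle $\ker(\Omega|_X)$. Shrinking $X$ around $z$, we may assume that $\mathrm dq_i(\xi)$ vanishes nowhere, for every $i$.

\medskip
\noindent\textbf{Step 2: the generic Mumford--Tate group of $\E_N|_X$ is $(\bG^{\ad})^N$.}
This group is contained in $(\bG^{\ad})^N$. Let $\fm\subset\fg^N$ be its Lie algebra, and let $\fg_i$ denote the $i$-th summand of $\fg^N$. As $q_i|_X$ is dominant, its image contains a Hodge generic point of $S$. So $\fm$ projects onto $\fg_i$, and consequently $\fm\cap\fg_i$ is a $\Q$-ideal of $\fg_i$.

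Identify the tangent space of $\cD^N$ at the period point of $z$ with $\bigoplus_{k<0}(\fg^N)^{k,-k}$. The subspace $\fm$ is a Hodge substructure of $\fg^N$, so by (H2) the derivative of the period map of $X$ takes values in $\fm_\C$. This derivative sends $w_i$ to a non-zero element of $\fg_{i,\C}$. Thus $\fm\cap\fg_i\neq0$, and (i) gives $\fg_i\subset\fm$ for every $i$.

\medskip
\noindent\textbf{Step 3: a Hodge generic integral curve.}
Let $\gamma:\Delta\to X$ be an integral curve of $\xi$ through a Hodge generic point of $X$. By (H2), $\gamma(t)$ is Hodge generic for all but countably many $t$. Let $Y$ be the smooth locus of the Zariski closure of $\gamma(\Delta)$ in $X$. After restricting $\gamma$ to a smaller disc, possibly with another centre, $\gamma(\Delta)$ is a Zariski dense subset of $Y$. The algebraic vector field $\xi$ is tangent to $Y$ along $\gamma(\Delta)$, hence everywhere on $Y$.

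Since $Y$ contains Hodge generic points of $X$, the generic Mumford--Tate group of $\E_N|_Y$ is also $(\bG^{\ad})^N$. By (H3), the algebraic monodromy group of $\E_N|_Y$ is the product of some of the $N$ factors. Each $q_i\circ\gamma$ is an immersion, so each $q_i^*\E|_Y$ has a non-constant period map. By (H4), no factor is missing.

Now Lemma~\ref{lem-flat} with $\fs=\fg_\C^N$, together with \eqref{eq-dim}, gives
\[
Nr\leq\dim Y\leq Nr+d-N(d-n).
\]
So $(d+1)(d-n)\leq d$, which forces $n=d$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-generic} and \ref{thm-dom}]
Suppose that $\NRL(\cM)$ is Zariski dense, and let $S'\subset S$ be any non-empty Zariski open subset. Its image in $\cM$ is open, so it meets the image of a product family $\Psi:U\times T\to\cM$. Since $S'\to\cM$ is \'etale and $\Psi$ is generically finite, $\Psi$ lifts on an analytic neighbourhood of a general point $(u_0,t_0)$ to a holomorphic immersion $f$ into $S'$. In particular, Proposition~\ref{prop-split} applies to $\Psi^*\V$ at $(u_0,t_0)$.

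The trivialization of $\V$ on the universal cover of $S$ gives a flat frame $\tau$ of $f^*E$. It also identifies the generic Mumford--Tate group $\bM$ of $\Psi^*\V$ with a subgroup of $\bG$. With $g$ as in Proposition~\ref{prop-split}(2), set
\[
p(u,t)=\tau(u,t)\circ\Ad g(t).
\]
This frame is flat in the direction of $U$, and $\rho(p(u,t))$ is the filtration of $\fg_\C$ induced by $g(t)^{-1}F(u,t)=F(u,t_0)$. Restricting $p$ to a product of small discs in $U$ and $T$, we obtain a framed bidisc with support in $S'$. As $S'$ was arbitrary, Proposition~\ref{prop-count} gives $n=d$.

The derivative of the period map of $S$ is therefore onto $\fg_\C/F^0\fg_\C$. By Griffiths transversality, $F^{-1}\fg_\C=\fg_\C$. Thus $\fg$ has Hodge types $(-1,1)$, $(0,0)$ and $(1,-1)$ only, and $\cD$ is a bounded symmetric domain \cite[\S1.1]{Del79}. Its rank is the largest dimension of an abelian subspace of $\fg_\R\cap(\fg^{-1,1}\oplus\fg^{1,-1})$. By Proposition~\ref{prop-split}(1), there are non-zero $e_i\in\fm_i^{-1,1}$ for $i=1,2$. The elements $e_1+\bar e_1$ and $e_2+\bar e_2$ span a two-dimensional subspace of this kind. So the rank is at least $2$.
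\end{proof}

\subsection{Examples and applications}
The equality $\dim\cM=\dim\cD$ is useful when $\cD$ is Hermitian of higher rank, where Theorem~\ref{thm-generic} says nothing. The next statement is proved in \cite[\S3.6]{CHSZ} for $g\geq10$.

\begin{corollary}
For $g\geq4$, the non-rigid locus is not Zariski dense in the moduli stack of genus $g$ stable curves of compact type.
\end{corollary}

\begin{proof}
For the variation on $H^1$ we have $\fg=\mathfrak{sp}_{2g}$, and (ii) holds by Torelli's theorem. Since $3g-3<g(g+1)/2$ for $g\geq4$, the claim follows from Theorem~\ref{thm-dom}.
\end{proof}

The second application bears on the conjectural description of the closure of $\NRL(\cM)$ in \cite[\S4.5]{CHSZ}.

\begin{corollary}
Let $\mathcal Z$ be an irreducible component of the Zariski closure of $\NRL(\cM)$ such that $\V|_{\mathcal Z}$ satisfies \textup{(i)} and \textup{(ii)}. Then the Mumford--Tate domain of $\V|_{\mathcal Z}$ is a bounded symmetric domain of rank $\geq2$ and of dimension $\dim\mathcal Z$.
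\end{corollary}

\begin{proof}
The restriction of a product family to a general slice $U\times\{t\}$ is non-rigid. Hence $\NRL(\cM)$ and the union of the images of all product families have the same closure. Each such image is irreducible, so those contained in $\mathcal Z$ are dense in $\mathcal Z$. Thus $\NRL(\mathcal Z)$ is dense in $\mathcal Z$, and Theorem~\ref{thm-dom} applies to $\mathcal Z$.
\end{proof}

\end{document}
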